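\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 9in}, centering]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\title[Ancient solutions via the linearised flow]{Symmetry of ancient solutions to fully nonlinear curvature flows via the linearised equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cogo, Lynch and Vi\v{c}\'anek Mart\'inez: a noncompact ancient solution to a fully nonlinear curvature flow which is convex, noncollapsing and uniformly two-convex must be a shrinking cylinder or a rotationally symmetric translator. An explicit barrier allows us to blow down solutions of the linearised flow to polynomials on the cylinder, and both symmetries are read off from the list of these polynomials. The argument needs no rate of convergence to the cylinder, no neck improvement and no Harnack inequality. It also shows that the inverse-concavity hypotheses in the theorem can be dropped.
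\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a curvature flow is magnified near a singularity, the limit is an ancient solution, that is, one defined for all sufficiently negative times. For two-convex hypersurfaces, the limits of interest are convex, noncollapsing and uniformly two-convex. In the case of mean curvature flow, Brendle and Choi \cite{BC19, BC21} showed that the shrinking cylinder and the bowl soliton are the only noncompact solutions with these properties. Cogo, Lynch and Vi\v{c}\'anek Mart\'inez \cite{CLV} extended this to a large class of fully nonlinear flows, which includes the one used by Brendle and Huisken \cite{BH} to study two-convex domains in Riemannian manifolds.

The proof in \cite{CLV} follows the plan of Brendle and Choi. After the blow-down has been identified as a cylinder, a family of self-shrinking barriers is constructed, and a Merle--Zaag analysis yields the sharp rate of convergence to the cylinder. Rotational symmetry is then derived from a neck improvement theorem, a differential Harnack inequality and the classification of translators in \cite{BoL}. A last argument shows that rotationally symmetric solutions translate.

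For mean curvature flow there are now other routes. Choi and Haslhofer \cite{CH25} prove that the solution translates by combining a fine expansion of its necks with Hamilton's Harnack inequality, and then quote the uniqueness of the bowl \cite{Has}. Bamler and Lai \cite{BaL}, and more recently Choi and Haslhofer \cite{CH26}, compare the solution with a best-fitting bowl; these two papers treat far more general mean curvature flows, without assuming convexity. All of these proofs rest on a spectral analysis of the nonlinear equation for the graph over the cylinder. For nonlinear speeds we know of no proof other than that of \cite{CLV}.

In this paper we work instead with the linearised flow along the solution itself. This equation is exactly linear and is defined on the whole hypersurface, cap included, so there are no error terms or cutoff functions. The convergence to the cylinder is only used qualitatively.

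\subsection{Main result}
Let $n \geq 2$, and let $\Gamma \subset \R^n$ be an open, symmetric, convex cone containing $\R^n_+$ and $\{0\} \times \R^{n-1}_+$. The speed $\gamma : \Gamma \to (0,\infty)$ is a smooth symmetric function, homogeneous of degree one and strictly increasing in each variable, which is either \textbf{convex} or \textbf{concave}.

Given a hypersurface with outward normal $\nu$, second fundamental form $A$ and principal curvatures $\lambda_1 \leq \dots \leq \lambda_n$, put $G = \gamma(\lambda)$ and $H = \sum_i \lambda_i$. A $G$-flow is a smooth family of properly embedded hypersurfaces $M_t = \partial \Omega_t \subset \R^{n+1}$ with $\lambda \in \Gamma$ and normal velocity $-G\nu$. It is called
\begin{enumerate}
\item convex if the open sets $\Omega_t$ are convex;
\item uniformly two-convex if $\lambda_1 + \lambda_2 \geq \beta H$ for some constant $\beta > 0$;
\item noncollapsing if, for some constant $\alpha > 0$, each $x \in M_t$ lies on the boundary of a ball in $\Omega_t$ of radius $\alpha/G(x,t)$.
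\end{enumerate}

\begin{theorem}\label{main}
Suppose that $M_t$, $t \in (-\infty, T]$, is a noncompact $G$-flow which is convex, uniformly two-convex and noncollapsing. Then one of the following holds.
\begin{enumerate}[(i)]
\item $M_t$ is a self-similarly shrinking round $\R \times S^{n-1}$.
\item $M_t = M_T + (t-T)V$ for some vector $V \neq 0$, and $M_T$ is rotationally symmetric about a line parallel to $V$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{CLV}, except that there the restrictions of $\gamma$ to $\R^n_+$ and $\{0\} \times \R^{n-1}_+$ are also required to be strictly inverse-concave.

Apart from the standard evolution equations, the maximum principle and interior regularity for parabolic equations, we quote two results. One is an interior curvature bound, stated in \eqref{interior}. The other, needed only for $n = 2$, is the classification of convex ancient solutions to curve shortening flow. No result of \cite{CLV} is used.

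\subsection{Overview of the proof}
Section~\ref{preliminaries} contains the basic estimates. In Section~\ref{blow-down section} we show that the blow-down of $M_t$ is a shrinking cylinder, whose axis points in a direction $e$ with $\langle \nu, e\rangle \leq 0$. The strategy of that section is due to Wang \cite{Wang}, and was adapted to nonlinear speeds in \cite{Lynch, CLV}. We replace the barrier argument of the latter papers by a one-line estimate for the circumradius of a slice, which is close in spirit to Wang's original reasoning.

If $u$ solves the linearised flow, then $w = u/G$ solves a parabolic equation $Pw = 0$ with no zeroth-order term. The main new observation, made in Section~\ref{barrier section}, is that for a suitable constant $K$ the powers of
\[\Phi = |x| - K/G\]
are supersolutions of this equation wherever $|x| \geq \Lambda\sqrt{-t}$, with $\Lambda$ large. Hence $w$ is controlled everywhere by its values in the region $|x| \leq \Lambda \sqrt{-t}$, in which $M_t$ is almost cylindrical at early times. In Section~\ref{linear section} we deduce that nonzero solutions of low growth have nonzero blow-downs. In cylindrical coordinates $x = (y,z)$, these are combinations of
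\[1; \qquad z, \; y_i; \qquad z^2 + 2at, \; zy_i,\]
where $a > 0$ is a constant.

The theorem follows by inspecting this list. The solution $-\langle \nu, e\rangle/G$ is nonnegative, and the only nonnegative combinations are constants. This forces the solution itself to be constant, which means that $M_t$ translates or splits off a line (Section~\ref{translation section}). On a translator, the solutions coming from rotations about $e$ have blow-downs which do not depend on $z$. Such blow-downs can be cancelled by moving the axis, and rotational symmetry follows (Section~\ref{rotation section}).

Some of these ingredients have a long history. Proving symmetry by blowing down a solution of the linearised equation to a cylinder is an idea of Brendle \cite{Brendle}, which was applied to translators, together with the quotient $u/G$, by Haslhofer \cite{Has} and Bourni--Langford \cite{BoL}. Our use of a gap between growth rates is modelled on Simon's three-annulus argument \cite{Simon}, and on the dimension bounds of Colding and Minicozzi for harmonic and caloric functions of polynomial growth \cite{CM97, CM20}. The term $K/G$ in the barrier exploits the same good sign as Tso's speed estimate \cite{Tso}.

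\section{Preliminaries}\label{preliminaries}

Fix $\alpha$ and $\beta$. We call an ancient $G$-flow \emph{admissible} if it is convex, and is uniformly two-convex and noncollapsing with these constants. This class is invariant under rigid motions and parabolic rescalings. Since $G > 0$, the regions $\Omega_t$ decrease with $t$. Positive constants $c$ and $C$ may change from line to line; in this section they depend only on $n$, $\gamma$, $\alpha$, $\beta$ and any indicated parameters.

\subsection{The linearised flow}
As a function of symmetric matrices, $\gamma$ is again smooth and convex or concave. We denote its derivatives at $A$ by $\dot\gamma$ and $\ddot\gamma$, and set
\[\Delta_\gamma = \dot\gamma^{ij}\nabla_i\nabla_j, \qquad \langle X, Y\rangle_\gamma = \dot\gamma^{ij}X_iY_j, \qquad |A|_\gamma^2 = \dot\gamma^{ij}A_{ik}A_{kj}.\]
On an admissible flow $\lambda_1 \geq 0$ and $\lambda_2 \geq \beta H/2$, so $\lambda/|\lambda|$ stays in a compact subset of $\Gamma$. Consequently
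\[cg \leq \dot\gamma \leq Cg, \qquad cG \leq |A| \leq CG, \qquad |A|_\gamma^2 \geq cG^2.\]

Let $\partial_t$ be the time derivative along normal trajectories, and let $\mathcal L = \partial_t - \Delta_\gamma - |A|_\gamma^2$ be the linearised operator. For any Killing field $X$ of $\R^{n+1}$ we have the standard equations (see \cite{Andrews})
\[(\partial_t - \Delta_\gamma)x = 0, \qquad \mathcal L G = 0, \qquad \mathcal L \langle X, \nu\rangle = 0, \qquad \mathcal L A_{ij} = \ddot\gamma(\nabla_i A, \nabla_j A),\]
the last in an evolving orthonormal frame. We will mostly use the conjugated operator
\[Pw := G^{-1}\mathcal L(Gw) = (\partial_t - \Delta_\gamma) w - 2\langle \nabla \log G, \nabla w\rangle_\gamma.\]
It annihilates constants and the functions $\langle X, \nu\rangle/G$.

\subsection{Curvature estimates and compactness}
We quote the following interior estimate, which is \cite[Corollary~2.2]{Lynch} specialised to ancient flows and goes back to \cite[Proposition~5.1]{BH}. On a convex ancient $G$-flow for which $\lambda/|\lambda|$ stays in a compact subset of $\Gamma$,
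\begin{equation}\label{interior}
B(p,r) \subset \Omega_s \quad \Longrightarrow \quad G \leq C(L)\, r^{-1} \; \text{ on } M_s \cap B(p,Lr)
\end{equation}
for every $L > 1$. The rest of this subsection consists of routine consequences (compare \cite{HK}).

\begin{lemma}\label{ball}
There is a constant $c_0 > 0$ such that, on an admissible flow, $B(p,r) \subset \Omega_t$ implies $G(x,s) \leq C(L)r^{-1}$ whenever $s \leq t + c_0r^2$ and $|x - p| \leq Lr$. Moreover, if $x \in M_t$, $x_0 \in M_{t_0}$ and $t \leq t_0$, then
\begin{equation}\label{lower}
G(x,t)^{-1} \leq C\big(G(x_0,t_0)^{-1} + |x - x_0| + \sqrt{t_0 - t}\big).
\end{equation}
\end{lemma}
\begin{proof}
Comparison with a shrinking sphere gives $B(p,r/2) \subset \Omega_s$ for $s \leq t + c_0r^2$, so the first claim follows from \eqref{interior}. For the second, consider the inscribed ball at $x$ of radius $r = \alpha/G(x,t)$. If $r \leq |x - x_0|$ or $c_0r^2 \leq t_0 - t$, we are done. Otherwise the first claim applies with $L = 2$, and gives $r \leq C/G(x_0,t_0)$.
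\end{proof}

\begin{lemma}\label{compactness}
Let $M^k_t$, $t \leq t_0$, be admissible flows. Suppose there are points $x_k \in M^k_{t_0}$ for which $|x_k|$, $G(x_k,t_0)$ and $G(x_k,t_0)^{-1}$ are bounded. Then a subsequence converges in $C^\infty_{\loc}(\R^{n+1} \times (-\infty,t_0])$ to an admissible flow.
\end{lemma}
\begin{proof}
By noncollapsing, along a subsequence a fixed ball $B(p,r)$ lies in all the regions $\Omega^k_t$. Convexity gives $\langle x - p, \nu\rangle \geq r$, so the hypersurfaces are radial graphs about $p$, with slope bounded on bounded sets. On each compact subset of spacetime, Lemma~\ref{ball} bounds $G$ from above and below, uniformly in $k$. Thus the graph functions are locally bounded in $C^2$, and $A$ stays locally in a compact subset of the domain of $\gamma$. The graph functions solve a uniformly parabolic equation which is convex or concave in the Hessian, so Krylov's $C^{2,\alpha}$ estimate \cite{Krylov} and the Schauder estimates bound all of their derivatives locally. Hence a subsequence converges. The time slices of the limit are nonempty, because $\dist(x_k, M^k_t) \leq C\sqrt{t_0 - t}$ by comparison with spheres. The conditions defining admissibility pass to the limit.
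\end{proof}

Applying Lemma~\ref{compactness} to flows rescaled so that $G = 1$ at a given point, we see that every admissible flow satisfies
\begin{equation}\label{gradient}
|\nabla G| \leq CG^2.
\end{equation}

\subsection{Solutions which split off a line}
Results of the following kind are well known; see \cite{LL}. We include a proof, using a pinching quantity of the type introduced in \cite{Andrews}, in order to avoid inverse-concavity.

\begin{lemma}\label{split}
An admissible flow which is invariant under translations along a line is a self-similarly shrinking round $\R \times S^{n-1}$.
\end{lemma}
\begin{proof}
If $n = 2$, the cross-sections form a convex ancient solution of curve shortening flow, up to a constant rescaling of time. By \cite{BLT}, the only such solutions are stationary lines, shrinking circles, Grim Reapers and Angenent ovals. Lines have $G = 0$. Grim Reapers and ovals lie in strips and contain points of arbitrarily small curvature, so they violate noncollapsing.

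Now let $n \geq 3$. Put $\epsilon = 1$ if $\gamma$ is concave and $\epsilon = -1$ otherwise, and consider $f = (|A| + \epsilon H)/G$. The evolution equation for $A$ gives
\[G\,Pf = \mathcal L(|A| + \epsilon H) = \Big(\frac{A^{ij}}{|A|} + \epsilon g^{ij}\Big)\ddot\gamma(\nabla_iA, \nabla_jA) - |A|\,\Big|\nabla \frac{A}{|A|}\Big|_\gamma^2.\]
The first term on the right is nonpositive, since $0 \leq A/|A| \leq g$ and $\epsilon\ddot\gamma \leq 0$.

Let $\bar f$ be the supremum of the scale-invariant quantity $f$ over all points of all admissible flows which split off a line. By Lemma~\ref{compactness}, it is attained on one such flow. By the strong maximum principle, at earlier times that flow satisfies $f \equiv \bar f$ and $\nabla(A/|A|) = 0$. In a principal frame, the Codazzi equations then give $\lambda_i\nabla_k|A| = 0$ for $i \neq k$. As $A$ has rank $n - 1 \geq 2$, it follows that $\nabla A = 0$. The Ricci identity now yields $\lambda_i\lambda_j(\lambda_i - \lambda_j) = 0$, so $\lambda$ is a multiple of $(0,1,\dots,1)$. Therefore
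\[\bar f = \frac{\sqrt{n-1} + \epsilon(n-1)}{\gamma(0,1,\dots,1)}.\]

Take any point of the given flow, and rescale so that $H = n - 1$ there. Averaging over permutations of $\lambda_2, \dots, \lambda_n$ shows that $\epsilon G \leq \epsilon\gamma(0,1,\dots,1)$. Since $\epsilon(|A| + \epsilon H) \geq 0$, we obtain
\[\frac{|A| + \epsilon(n-1)}{\gamma(0,1,\dots,1)} \leq f \leq \bar f.\]
Thus $|A| \leq \sqrt{n-1}$, which forces $\lambda_2 = \dots = \lambda_n$. The cross-sections are totally umbilic, and so they are shrinking round spheres.
\end{proof}

\section{The blow-down of the solution}\label{blow-down section}

From now on $M_t$ is a fixed noncompact admissible flow, and constants may depend on it. After a parabolic rescaling and a translation of spacetime, it is defined for $t \leq -1$, with $0 \in M_{-1}$ and $G(0,-1) = 1$. Being unbounded and convex, $\bar\Omega_{-1}$ contains a ray from the origin, with unit direction $e$ say. Every $\bar\Omega_t$ contains this ray, so
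\[\Omega_t + se \subset \Omega_t \; \text{ for } s \geq 0, \qquad \langle \nu, e\rangle \leq 0.\]
We write $x = (y,z)$, where $z = \langle x, e\rangle$ and $y \in e^\perp \cong \R^n$, and we put
\[\ell = \sqrt{-t}, \qquad \rho = |x| + \ell, \qquad \sigma = \sqrt{2\gamma(0,1,\dots,1)}.\]
The cylinders $\Sigma_t = \{|y| = \sigma\ell\}$ form a $G$-flow. The goal of this section is the following statement about the rescaled flows $M^R_t = R^{-1}M_{R^2t}$.

\begin{proposition}\label{blow-down}
As $R \to \infty$, we have $M^R_t \to \Sigma_t$ in $C^\infty_{\loc}(\R^{n+1} \times (-\infty,0))$.
\end{proposition}

We begin with three bounds for the original flow.

\begin{lemma}\label{bounds}
The following hold for all $t \leq -1$.
\begin{enumerate}[(i)]
\item $G^{-1} \leq C\rho$.
\item For every $D$ there is a constant $\Lambda$ such that $G|x| \geq D$ wherever $|x| \geq \Lambda\ell$.
\item $c(\ell - 1) \leq \dist(0,M_t) \leq C\ell$.
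\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{lower} with $(x_0,t_0) = (0,-1)$.

For (ii), suppose that $|x| \geq \Lambda\ell$ and $G|x| < D$. Then $\Omega_t$ contains a ball $B(p,r)$ with $r = \alpha|x|/D$ and $|p| \leq (1 + D/\alpha)r$. If $\Lambda$ is large then $c_0r^2 \geq \ell^2$, so Lemma~\ref{ball} gives $1 = G(0,-1) \leq C(D)/\Lambda$. This is false for large $\Lambda$.

The upper bound in (iii) follows by comparison with spheres. Together with (i), it shows that $G \geq c/\ell$ at the points of $M_t$ nearest to the origin. Hence the locally Lipschitz function $\dist(0,M_t)$ has derivative at most $-c/\ell$ almost everywhere. Integration gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blow-down}]
Let $R_k \to \infty$. At a point of $M_t$ nearest to the origin we have $G \leq \gamma(1,\dots,1)/\dist(0,M_t)$. Thus Lemma~\ref{bounds} allows us to apply Lemma~\ref{compactness} to $M^{R_k}_t$ at every negative time. A subsequence converges to an admissible flow $\hat M_t = \partial\hat\Omega_t$, $t < 0$, such that $B(0,c\ell) \subset \hat\Omega_t$ and $\hat\Omega_t + se \subset \hat\Omega_t$ for $s \geq 0$. We must show that $\hat M_t = \Sigma_t$.

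Every ball in $\hat\Omega_t$ has radius at most $C\ell$. Indeed, if $B(p,2r) \subset \hat\Omega_t$ and $c_0r^2 \geq \ell^2$, then $B(p,r)$ is enclosed by $M^{R_k}_t$ for large $k$. Lemma~\ref{ball} then bounds the speed of $M^{R_k}$ at $(0,-R_k^{-2})$ independently of $k$, whereas this speed equals $R_k$.

As $j \to \infty$, the regions $\hat\Omega_t - je$ increase to $\hat\Omega_t + \R e$. Each of them contains $B(0,c\ell)$ and contains no ball of radius greater than $C\ell$. So at a boundary point nearest to the origin, both $|x|$ and $G^{-1}$ are comparable to $\ell$. By Lemmas~\ref{compactness} and~\ref{split}, the boundaries of $\hat\Omega_t + \R e$ form a shrinking round cylinder. This cylinder encloses the origin and has radius at most $C\ell$ for all $t < 0$, so it is $\Sigma_t$. In particular,
\[r(t) := \max\{|y| : (y,0) \in \hat M_t\} \leq \sigma\ell.\]

We claim that equality holds. The hyperplane $\{z = 0\}$ meets $\hat\Omega_t$, and so it is transverse to $\hat M_t$. At a point realising $r(t)$, the component of $\nu$ in this hyperplane is $\kappa y/|y|$ for some $\kappa > 0$. The slice lies inside the sphere of radius $r$ and touches it at this point, so $A \geq (\kappa/r)g$ on the $(n-1)$-dimensional tangent space of the slice. Hence $\lambda_2 \geq \kappa/r$. Using also $\lambda_1 \geq 0$, we find that for almost every $t$ the locally Lipschitz function $r$ satisfies
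\[r' = -\frac{G}{\kappa} \leq -\frac{\gamma(0,1,\dots,1)}{r}, \qquad \text{that is,} \qquad (r^2)' \leq -\sigma^2.\]
Since $r > 0$ for all $t < 0$, integration gives $r(t) \geq \sigma\ell$, as claimed.

Thus $\hat M_t$ touches $\Sigma_t$ from inside at every time, and $\langle \nu, e\rangle = 0$ at the points of contact. As $\langle \nu, e\rangle$ is a nonpositive solution of $\mathcal Lu = 0$, it vanishes identically by the strong maximum principle. Therefore $\hat\Omega_t = \hat\Omega_t + \R e$, and $\hat M_t = \Sigma_t$.
\end{proof}

\section{A barrier for the linearised flow}\label{barrier section}

Let $\mathcal J$ be the vector space of smooth functions $w$ on $M_t$, $t \leq -1$, such that
\[Pw = 0, \qquad \sup \rho^{-2}|w| < \infty.\]
It contains the constants. By Lemma~\ref{bounds}(i), it also contains $\langle X, \nu\rangle/G$ for every Killing field $X$. In this section we prove an inner-outer estimate for functions in $\mathcal J$.

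\begin{proposition}\label{inner-outer}
There is a constant $\Lambda > \max\{1,\sigma\}$ such that the following hold for all $w \in \mathcal J$ and $t_1 \leq -1$, where $\mathcal I = \{(x,t) : x \in M_t, \; |x| \leq \Lambda\ell\}$.
\begin{enumerate}[(i)]
\item Let $0 < m \leq 3$ and $B \geq 0$. If $|w| \leq B\rho^m$ on $\mathcal I \cap \{t \leq t_1\}$, then $|w| \leq 64B\rho^m$ on all of $\{t \leq t_1\}$.
\item If $w = 0$ for $t \leq t_1$, then $w \equiv 0$.
\end{enumerate}
\end{proposition}

Both parts are consequences of the next lemma.

\begin{lemma}\label{barrier}
There are constants $K > 0$ and $\Lambda > \max\{1,\sigma\}$ such that, in the region $\mathcal O = \{(x,t) : x \in M_t, \; |x| \geq \Lambda\ell\}$, the function $\Phi = |x| - K/G$ satisfies
\[\rho/4 \leq \Phi \leq \rho \qquad \text{and} \qquad P(\Phi^m) > 0 \; \text{ for } 0 < m \leq 3.\]
\end{lemma}
\begin{proof}
From $(\partial_t - \Delta_\gamma)x = 0$ and \eqref{gradient} we obtain
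\[P|x| \geq -C|x|^{-1} - CG.\]
On the other hand,
\[P(G^{-1}) = G^{-1}\mathcal L(1) = -G^{-1}|A|_\gamma^2 \leq -cG.\]
We may therefore fix $K$ so that $P\Phi \geq G$ wherever $G|x| \geq 1$. By \eqref{gradient}, we have $|\nabla\Phi|_\gamma^2 \leq C_1$ for some constant $C_1$. Using Lemma~\ref{bounds}(ii), choose $\Lambda > \max\{1,\sigma\}$ so that $G|x| \geq 1 + 2K + 2C_1$ in $\mathcal O$. In this region $\Phi \geq |x|/2 \geq \rho/4$, and
\begin{align*}
P(\Phi^m) &= m\Phi^{m-2}\big(\Phi\,P\Phi - (m-1)|\nabla\Phi|_\gamma^2\big)\\
&\geq m\Phi^{m-2}\big(G|x| - K - 2C_1\big) > 0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inner-outer}]
(i) For $\delta > 0$, consider $h = 64B\Phi^m + \delta\Phi^3 \pm w$ on $\mathcal O \cap \{t \leq t_1\}$. It satisfies $Ph > 0$, it is positive where $|x| = \Lambda\ell$, and it tends to $+\infty$ as $|x| \to \infty$. A bound on $|x|$ in $\mathcal O$ also bounds $t$. So if $h$ were negative somewhere, it would attain its minimum at a point with $|x| > \Lambda\ell$. There $Ph \leq 0$, which is impossible. Hence $h \geq 0$, and we let $\delta \to 0$.

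(ii) The function $\Psi = \max\{\Phi,0\}^3$ vanishes near $x = 0$ and is of class $C^2$. We have $P\Psi > 0$ in $\mathcal O$, and $\mathcal I \cap \{t \geq t_1\}$ is compact. So for large $C$ the nonnegative function $\Psi + C(t - t_1)$ is a strict supersolution on $\{t \geq t_1\}$. It grows like $|x|^3$, so the maximum principle gives $|w| \leq \delta(\Psi + C(t - t_1))$ on $\{t \geq t_1\}$ for every $\delta > 0$.
\end{proof}

\section{Blow-downs for the linearised flow}\label{linear section}

Put $a = \dot\gamma^1(0,1,\dots,1) > 0$. Let $\mathcal P_m$ be the span of those functions on $\Sigma_t$ in the list
\[1 \;\; (\text{degree } 0); \qquad z, \; y_i \;\; (\text{degree } 1); \qquad z^2 + 2at, \; zy_i \;\; (\text{degree } 2)\]
whose degree is less than $m$. Throughout this section $m$ is one of the three numbers $\frac12$, $\frac32$, $2 + \frac1n$.

For $w \in \mathcal J$, the function $w^R(x,t) = w(Rx,R^2t)$ solves $Pw^R = 0$ on $M^R_t$. By Proposition~\ref{blow-down}, when $R$ is large we may regard $w^R$ as a function on any given compact part of the cylinder flow, by writing $M^R_t$ as a normal graph. The coefficients of $P$ then converge smoothly to those of the cylinder. Our aim is to prove:

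\begin{proposition}\label{linear blow-down}
Let $R_k \to \infty$, and let $w_k \in \mathcal J$ be nonzero functions such that $\sup_{\mathcal I}\rho^{-m}|w_k|$ is finite for each $k$. After passing to a subsequence, there are constants $b_k > 0$ such that $b_kw_k^{R_k}$ converges, locally uniformly on $\{t \leq -1\}$, to a nonzero element of $\mathcal P_m$.
\end{proposition}

We first solve the limiting equation.

\begin{lemma}\label{cylinder}
Let $t_0 < 0$. If $v$ solves $Pv = 0$ on $\Sigma_t$, $t \leq t_0$, and $|v| \leq C\rho^m$, then $v \in \mathcal P_m$.
\end{lemma}
\begin{proof}
On the cylinder $\nabla G = 0$, and $\dot\gamma^i = \gamma(0,1,\dots,1)/(n-1)$ for $i \geq 2$ by symmetry and homogeneity. Writing $y = \sigma\ell\theta$ with $\theta \in S^{n-1}$, the equation becomes
\[v_t = av_{zz} + \frac{1}{2(n-1)\ell^2}\Delta_{S^{n-1}}v.\]
Let $Y$ be a spherical harmonic of degree $j$, and put $\mu = j(j+n-2)/(n-1)$. Then
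\[h(z,t) := \ell^{-\mu}\int_{S^{n-1}}vY\,d\theta \qquad \text{satisfies} \qquad h_t = ah_{zz}, \quad |h| \leq C\ell^{-\mu}(\ell + |z|)^m.\]
Since $h$ grows polynomially, it is the convolution of its values at any earlier time $-S^2$ with the heat kernel. Differentiating the kernel, we find that $\partial_z^ih(z,t) = O(S^{m - \mu - i})$ as $S \to \infty$, for fixed $(z,t)$. Hence $\partial_z^ih = 0$ whenever $i + \mu > m$.

If $j \geq 2$, then $\mu \geq 2 + \frac{2}{n-1} > m$ and $h = 0$. If $j = 0$ or $j = 1$, then $\mu = j$, and $h$ is a combination of those of the functions $1$, $z$, $z^2 + 2at$ whose degree is less than $m - j$. As $\ell\theta_i = y_i/\sigma$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear blow-down}]
The supremum of $\rho^{-m}|w_k|$ over $\mathcal I \cap \{t \leq -R_k^2\}$ is finite. It is positive, since otherwise the two parts of Proposition~\ref{inner-outer} would give $w_k \equiv 0$. We multiply $w_k$ by a positive constant to make it equal to $1$. Then
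\begin{equation}\label{global}
|w_k| \leq 64\rho^m \qquad \text{for } t \leq -R_k^2,
\end{equation}
and there are points $(x_k,-S_k^2) \in \mathcal I$, with $S_k \geq R_k$, at which $|w_k| \geq \rho^m/2$.

Suppose that $S_k/R_k \to \infty$ along a subsequence. By \eqref{global} and interior estimates, a further subsequence of $S_k^{-m}w_k^{S_k}$ converges locally uniformly to a solution $v$ on $\Sigma_t$, which is defined and satisfies $|v| \leq 64\rho^m$ for \emph{all} $t < 0$. Since $|x_k|/S_k \leq \Lambda$, we have $v \neq 0$. By Lemma~\ref{cylinder}, $v$ is a sum of parabolically homogeneous functions of degrees less than $m$. But a nonzero sum of this kind cannot be $O(\rho^m)$ as $\rho \to 0$.

Thus $S_k/R_k$ is bounded. By \eqref{global}, a subsequence of $R_k^{-m}w_k^{R_k}$ converges locally uniformly on $\{t \leq -1\}$. (The time $t = -1$ is included, because the interior estimates at a point only involve earlier times.) The limit lies in $\mathcal P_m$ by Lemma~\ref{cylinder}. It is nonzero, because the rescaled points $(x_k/R_k, -S_k^2/R_k^2)$ stay in a compact set.
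\end{proof}

\section{Translation}\label{translation section}

We now apply Proposition~\ref{linear blow-down} to the function $w = -\langle \nu, e\rangle/G$. It belongs to $\mathcal J$, and $0 \leq w \leq C\rho$ by Lemma~\ref{bounds}(i).

\begin{proposition}\label{translation}
The function $w$ is constant.
\end{proposition}
\begin{proof}
Suppose it is not. We first improve the bound on its growth. For large $R$ set
\[N(R) = \max\{w(x,-R^2) : |x| \leq \Lambda R\}.\]
Given any sequence $R_k \to \infty$, apply Proposition~\ref{linear blow-down} with $w_k = w$ and $m = \frac32$. The limit is a nonzero affine function of $(y,z)$ which is nonnegative on $\Sigma_t$ for all $t \leq -1$, so it is a positive constant. It follows that $N(sR)/N(R) \to 1$ as $R \to \infty$, uniformly in $s \in [1,2]$. In particular $N(sR) \leq \sqrt2\,N(R)$ for $s \in [1,2]$ and all large $R$. Iterating gives $N(R) \leq CR^{1/2}$, and so $w \leq C\rho^{1/2}$ on $\mathcal I$.

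Now choose points $p_k \in M^k_{-1}$ converging to some $p \in \Sigma_{-1}$, and put $w_k = w - w(kp_k,-k^2)$. These functions are nonzero, and Proposition~\ref{linear blow-down} applies to them with $R_k = k$ and $m = \frac12$. The limit is a nonzero constant which vanishes at $(p,-1)$. This is a contradiction.
\end{proof}

\section{Rotational symmetry}\label{rotation section}

In this section we assume that the constant in Proposition~\ref{translation} is a positive number $\tau$. Then $-G\nu$ is the normal component of the vector $e/\tau$, and so
\begin{equation}\label{soliton}
M_{t + \tau h} = M_t + he \qquad \text{for } t \leq -1, \; h \leq 0.
\end{equation}

\begin{proposition}\label{rotation}
The hypersurfaces $M_t$ are rotationally symmetric about a line parallel to $e$.
\end{proposition}

We first treat one rotation at a time.

\begin{lemma}\label{killing}
For each skew-symmetric matrix $J$ with $Je = 0$, there is a vector $q \in \R^{n+1}$ such that $Jx + q$ is tangent to every $M_t$.
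\end{lemma}
\begin{proof}
Fix points $p^0, \dots, p^n \in \Sigma_{-1}$ which affinely span the hyperplane $\{z = 0\}$, and choose $p^i_k \in M^k_{-1}$ converging to $p^i$. The functions
\[\langle sJx + q, \nu\rangle/G \in \mathcal J\]
depend linearly on the $n + 2$ parameters $(s,q) \in \R \times \R^{n+1}$. So for each $k$ there is a pair $(s_k,q_k) \neq 0$ for which the corresponding function $w_k$ vanishes at the $n + 1$ points $(kp^i_k,-k^2)$.

Suppose that no $w_k$ vanishes identically. Proposition~\ref{linear blow-down}, with $R_k = k$ and $m = 2 + \frac1n$, yields a nonzero limit $v \in \mathcal P_m$ which vanishes at the points $(p^i,-1)$. By \eqref{soliton} and $Je = 0$ we have $w_k(x + he, t + \tau h) = w_k(x,t)$ for $h \leq 0$. After rescaling, this reads
\[w_k^{R_k}(x + he, \, t + \tau h/R_k) = w_k^{R_k}(x,t).\]
Hence $v$ is independent of $z$, and is therefore an affine function of $y$. Since it vanishes at $p^0, \dots, p^n$, it is zero. This is a contradiction.

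Thus $sJx + q$ is tangent to every $M_t$ for some $(s,q) \neq 0$. If $s = 0$, then the flow and its blow-down $\Sigma_t$ are invariant under translation along $q$. So $q$ is parallel to $e$, contrary to $\langle \nu, e\rangle = -\tau G < 0$. Hence $s \neq 0$, and we divide by $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rotation}]
A ray from the origin in $\bar\Omega_{-1}$ is enclosed by all of the rescaled flows, so it is parallel to $e$ by Proposition~\ref{blow-down}. It cannot point in the direction $-e$, since $\langle \nu, e\rangle < 0$. Therefore the nonempty open convex set $U = \Omega_{-1} \cap \{z < 1\}$ is bounded. Let $x_0$ be its centre of mass.

Take $J$ and $q$ as in Lemma~\ref{killing}. The isometries generated by $Jx + q$ preserve $\Omega_{-1}$, and they change $z$ at the constant rate $\langle q, e\rangle$. As $z$ is bounded below on $\Omega_{-1}$, this rate is zero. So these isometries preserve $U$ and fix $x_0$, which means that $Jx + q = J(x - x_0)$. Since $x_0$ does not depend on $J$, every $M_t$ is invariant under all rotations about the line $x_0 + \R e$.
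\end{proof}

It remains to combine the last two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
Normalise the flow as in Section~\ref{blow-down section}. By Proposition~\ref{translation}, $\langle \nu, e\rangle = -\tau G$ for a constant $\tau \geq 0$. If $\tau = 0$, then $M_t$ is invariant under translation along $e$, and it is a shrinking round cylinder by Lemma~\ref{split}. If $\tau > 0$, then $M_t$ translates with velocity $e/\tau$ by \eqref{soliton}, and it is rotationally symmetric by Proposition~\ref{rotation}.
\end{proof}

\begin{thebibliography}{CLVM23}

\bibitem[And94]{Andrews}
B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem[BaL25]{BaL}
R. H. Bamler and Y. Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem[BoL16]{BoL}
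T. Bourni and M. Langford, \emph{Type-II singularities of two-convex immersed mean curvature flow}, Geom. Flows \textbf{2} (2016), 1--17.

\bibitem[BLT20]{BLT}
T. Bourni, M. Langford and G. Tinaglia, \emph{Convex ancient solutions to curve shortening flow}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 133.

\bibitem[Bre13]{Brendle}
S. Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. \textbf{194} (2013), 731--764.

\bibitem[BC19]{BC19}
S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. \textbf{217} (2019), 35--76.

\bibitem[BC21]{BC21}
S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in higher dimensions}, Geom. Topol. \textbf{25} (2021), 2195--2234.

\bibitem[BH17]{BH}
S. Brendle and G. Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. \textbf{210} (2017), 559--613.

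\bibitem[CH25]{CH25}
K. Choi and R. Haslhofer, \emph{Revisiting ancient noncollapsed flows in $\R^3$}, arXiv:2501.06542.

\bibitem[CH26]{CH26}
K. Choi and R. Haslhofer, \emph{Ancient cylindrical flows with fast or slow convergence}, arXiv:2608.30787.

\bibitem[CLVM23]{CLV}
A. Cogo, S. Lynch and O. Vi\v{c}\'anek Mart\'inez, \emph{Rotational symmetry of ancient solutions to fully nonlinear curvature flows}, arXiv:2310.08301.

\bibitem[CM97]{CM97}
T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions with polynomial growth}, J. Differential Geom. \textbf{46} (1997), 1--77.

\bibitem[CM20]{CM20}
T. H. Colding and W. P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 83--135.

\bibitem[Has15]{Has}
R. Haslhofer, \emph{Uniqueness of the bowl soliton}, Geom. Topol. \textbf{19} (2015), 2393--2406.

\bibitem[HK17]{HK}
R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017), 511--546.

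\bibitem[Kry82]{Krylov}
N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem[LL20]{LL}
M. Langford and S. Lynch, \emph{Sharp one-sided curvature estimates for fully nonlinear curvature flows and applications to ancient solutions}, J. Reine Angew. Math. \textbf{765} (2020), 1--33.

\bibitem[Lyn22]{Lynch}
S. Lynch, \emph{Uniqueness of convex ancient solutions to hypersurface flows}, J. Reine Angew. Math. \textbf{788} (2022), 189--217. Numbering as in arXiv:2103.02314.

\bibitem[Sim85]{Simon}
L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in: Harmonic mappings and minimal immersions, Lecture Notes in Math. \textbf{1161}, Springer, 1985, 206--277.

\bibitem[Tso85]{Tso}
K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

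\bibitem[Wan11]{Wang}
X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
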